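\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\allowdisplaybreaks
\newcommand{\dd}{\mathrm{d}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Extra Dimensions from Ward Identities:\\
A Converse to the Kaluza-Klein Sum Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Compactified Yang-Mills theories are known to obey the sum rules that
follow from Ward identities and tree level unitarity. We prove a
converse for infinite towers of vector bosons in the adjoint
representation of a compact simple group. We assume a discrete
spectrum, no abelian multiplets and a boundedness condition on the
couplings, but no geometry. For custodial $\mathrm{SU}(2)$, the
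solutions without doubly charged scalars are exactly the Kaluza-Klein
towers of Dirichlet spaces, where mass comes from gradients, link
fields and Higgs doublets. If singlet scalars are absent as well, the
theory is local in the internal space and the couplings of scalars to
vector boson pairs are unique. The solutions without any scalars are
exactly the direct sums of 5-dimensional gauge theories on real trees
with at most one Dirichlet point.
\end{abstract}

\section{Introduction}

The scattering of massive vector bosons is well behaved at high
energies only if masses and couplings obey a set of Sum Rules (SRs).
For finitely many particles the solutions are known. Apart from
massive abelian fields, they are the spontaneously broken gauge
theories~\cite{classic}; see~\cite{onshell} for recent on-shell
treatments. An infinite tower of vector bosons can do without a Higgs
boson, as the Kaluza-Klein (KK) reduction of 5-dimensional Yang-Mills
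theory shows~\cite{CDH,Csaki}.

Ohl and Schwinn~\cite{OS} obtained the full set of elastic and
inelastic SRs from the Ward Identities (WIs) of 4-point functions.
They showed that orbifold and Dirichlet Boundary Conditions (BCs) are
compatible with a nilpotent BRST transformation, while mixed BCs need
a Higgs field. They also found that physical scalars take part in the
cancellations in 6~dimensions. The SRs have since been verified with
brane kinetic terms~\cite{Nilse}, on arbitrary closed
manifolds~\cite{BH} and with fermions on spin manifolds~\cite{BBS}.

All these works start from an internal space and check the SRs. They
leave open whether an infinite tower that obeys the SRs must come from
an internal space, and which spaces give a Higgsless theory. The
closest converse known to us is Adve's theorem that every solution of
the hyperbolic bootstrap equations comes from a compact hyperbolic
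surface~\cite{Adve}. Those equations encode an action of
$\mathrm{PSL}_2(\mathbb R)$, so they prescribe the local geometry.
Related inverse problems for triple products of Laplace eigenfunctions
are studied in~\cite{triple}.

In this paper we solve the SRs of~\cite{OS} for towers in the adjoint
representation, without prescribing a geometry or a dimension. The
class contains the 6-dimensional model of~\cite{OS}, the Yang-Mills
compactifications of~\cite{BH} with simple gauge group, and the
custodial limit of Higgsless models on a compact interval. We find
that the SRs for four vector bosons produce the internal space, and
that the quantum numbers of the scalars decide what kind of space it
is.

Two mathematical results are close to steps of our argument. Cipriani
and Sauvageot showed that the square of a closable derivation is a
Dirichlet form~\cite{CS}. We use their idea after constructing a
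derivation from the 4-point data. Ionescu, Rogers and Teplyaev showed
that, among finitely ramified fractals with a resistance form, trees
are singled out by the triviality of the Hodge decomposition of
1-forms~\cite{IRT}. We need such a statement for an arbitrary strongly
local space with discrete spectrum, where neither cut points nor
points of positive capacity are given.

Section~\ref{sec:setup} contains the SRs, our assumptions and the
precise results. In section~\ref{sec:space} we construct the internal
space. In section~\ref{sec:local} we derive locality from the absence
of singlet scalars and compare with the 6-dimensional couplings
of~\cite{OS}. The Higgsless towers are classified in
section~\ref{sec:tree}. Three technical steps are carried out in the
appendices.

\section{Ward Identities for a tower of vector bosons}
\label{sec:setup}

We first write the SRs in a form that does not refer to a basis. We
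then describe the spaces that will occur and state the classification.

\subsection{Sum rules}

Consider vector bosons $e_\alpha$ with masses $m_\alpha$ and totally
antisymmetric cubic couplings $g^{\alpha\beta\gamma}$. They couple to
any number of physical scalars through
$\frac12g_{HWW}^{i\alpha\beta}H_iW_{\alpha\mu}W_\beta^\mu$. We take
the $e_\alpha$ to be orthonormal and write $A,B,C,D$ for finite linear
combinations. Define, with multilinear extension,
\begin{equation}
\begin{gathered}
 [e_\alpha,e_\beta]=\sum_\gamma g^{\alpha\beta\gamma}e_\gamma,\qquad
 Me_\alpha=m_\alpha e_\alpha,\qquad
 S(e_\alpha,e_\beta)^i=\tfrac12g_{HWW}^{i\alpha\beta},\\
 \tau(e_\alpha;e_\beta,e_\gamma)
 =\tfrac12g^{\alpha\beta\gamma}(m_\beta^2+m_\gamma^2-m_\alpha^2).
\end{gathered}
\end{equation}
The couplings of Goldstone Bosons (GBs) and physical scalars combine
into
\begin{equation}
 N(A,B)=\Bigl(\sum_{m_\gamma>0}
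 \frac{\tau(A;B,e_\gamma)}{m_\gamma}\,e_\gamma\Bigr)\oplus S(A,B).
\end{equation}
The WIs for three and four vector bosons~\cite{OS} fix the quartic
vector coupling in terms of the cubic one, and require
\begin{subequations}\label{eq:sr}
\begin{gather}
 \tau(A;B,e_\gamma)=0\quad\text{if }m_\gamma=0,\label{eq:sr0}\\
 \ip{[A,B]}{[C,D]}+\ip{[C,A]}{[B,D]}+\ip{[A,D]}{[B,C]}=0,
 \label{eq:sr1}\\
 \ip{N(A,B)}{N(C,D)}-\ip{N(C,B)}{N(A,D)}=\tau([A,C];B,D).
 \label{eq:sr2}
\end{gather}
\end{subequations}
The Jacobi identity~\eqref{eq:sr1} cancels the terms of order $E^4$ in
the amplitudes, and~\eqref{eq:sr2} those of order $E^2$. Multiplied by
$-4$, equation~\eqref{eq:sr2} is the SR obtained in~\cite{OS} from the
WI with three contractions. We use no WI with external physical
scalars.

\subsection{Assumptions}

Let $G$ be a compact simple group with Lie algebra $\g$ and structure
constants $f^{abc}$. We consider vector bosons labeled by
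$\alpha=(a,n)$, which span $\g\otimes\mathcal H$. The real Hilbert
space $\mathcal H$ has the orthonormal basis $f_n$, with
$Mf_n=m_nf_n$, and we write $af$ for $a\otimes f$. Let $\D$ be the
finite span of the $f_n$ and $\F$ the domain of $M$, and put
\begin{equation}
 \E(f,g)=\ip{Mf}{Mg},\qquad \E(f)=\E(f,f),\qquad
 \|f\|_\F^2=\|f\|^2+\E(f).
\end{equation}
The same notation is used on $\g\otimes\F$. By a \emph{tower} we mean
a solution of~\eqref{eq:sr} with the following properties.
\begin{itemize}
\item[(H1)] The couplings are $G$-invariant, with the scalars in an
orthogonal representation. There are finitely many levels $n$ below
any given mass.
\item[(H2)] No multiplet is abelian: if $u\in\mathcal H$ and
$\sum_ng^{\alpha\beta(c,n)}u_n=0$ for all $\alpha,\beta,c$, then
$u=0$.
\item[(H3)] For each $A$ there is a constant $K_A$ such that
$\|[A,B]\|_\F+\|S(A,B)\|\le K_A\|B\|_\F$ for all $B$.
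\end{itemize}
The group $G$ may be gauged or only custodial. Condition (H3) bounds
the couplings of one fixed vector boson to the rest of the tower, and
makes all sums in~\eqref{eq:sr} converge absolutely. We will see in
subsection~\ref{sec:brst} that it holds in any number of extra
dimensions if each KK-wavefunction is bounded.

\subsection{Internal spaces and classification}
\label{sec:results}

A \emph{Dirichlet space} consists of a locally compact separable
metric space $Y$, a Radon measure $\mu$ of full support and a closed
nonnegative form $(\E,\F)$ on $L^2(\mu)$ with two properties. First,
$\F\cap C_c(Y)$ is dense in $\F$ and in $C_0(Y)$. Second, the Markov
property holds: for $f\in\F$,
\begin{equation}\label{eq:markov}
 \varphi\circ f\in\F,\quad\E(\varphi\circ f)\le\E(f)
 \qquad\text{if }\varphi(0)=0,\ |\varphi(s)-\varphi(t)|\le|s-t|.
\end{equation}

We use the following standard facts~\cite{FOT,CF}. Elements of $\F$
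have quasi-continuous versions, which we always choose. They are
defined quasi-everywhere (q.e.), that is, outside a set of zero
capacity, and a convergent sequence in $\F$ has a subsequence that
converges q.e. The Beurling-Deny formula reads
\begin{equation}\label{eq:bd}
 \E(f,g)=\int\dd\Gamma(f,g)+\iint_{y\ne y'}\delta f\,\delta g\,\dd J
 +\int fg\,\dd\kappa,\qquad\delta f=f(y)-f(y').
\end{equation}
Here $J$ is positive and symmetric, $\kappa$ is positive, and
$\dd\Gamma(f,g)$ generalizes $\partial_if\,\partial^ig\,\dd^Ny$. None
of these measures charges sets of zero capacity. The space is
\emph{strongly local} if $J=\kappa=0$.

The Hilbert space $\Omega$ of 1-forms~\cite{CS,HRT} is spanned by the
$\phi\,\dd f$ with bounded Borel functions $\phi$, where
$\ip{\phi\,\dd f}{\psi\,\dd g}=\int\phi\psi\,\dd\Gamma(f,g)$. The map
$\dd$ obeys the Leibniz rule for bounded functions and the chain rule
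for piecewise $C^1$ Lipschitz functions. For each constant $s$,
\begin{equation}\label{eq:level}
 1_{\{f=s\}}\,\dd f=0.
\end{equation}

Suppose that $\E$ has discrete spectrum $m_n^2$ and bounded
orthonormal eigenfunctions $f_n$. Its \emph{KK-data} are the masses
$m_n$ and the couplings
\begin{equation}\label{eq:kk}
 g^{(a,l)(b,m)(c,n)}=f^{abc}c_{lmn},\qquad
 c_{lmn}=\int f_lf_mf_n\,\dd\mu .
\end{equation}

Let $\theta$ be the highest root of $\g$ and $V_{2\theta}$ the
representation of highest weight $2\theta$. It is the $\mathbf{27}$
for $\mathrm{SU}(3)$. For $\mathrm{SU}(2)$ it is the quintet, which
contains the doubly charged states. Only scalars that couple to two
vector bosons are counted in what follows. Our results are:
\begin{itemize}
\item[\bf(I)] \emph{The vector boson masses and couplings of towers
without scalars in $V_{2\theta}$ are exactly the KK-data of Dirichlet
spaces.}
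\item[\bf(II)] \emph{Those of towers with neither $V_{2\theta}$ nor
singlet scalars are exactly the KK-data of strongly local Dirichlet
spaces. In such a tower, up to an isometry of the scalars,}
\begin{equation}\label{eq:sym}
 S(af,bg)=[a,b]\otimes\Pi(f\,\dd g),
\end{equation}
\emph{where $\Pi$ projects $\Omega$ on the orthogonal complement of
$\dd\F$.}
\item[\bf(III)] \emph{The towers with $S=0$ are exactly the finite
direct sums of Yang-Mills theories on admissible real trees, each with
at most one Dirichlet point.}
\end{itemize}
Admissible trees are defined in subsection~\ref{sec:treedef}.

\section{The internal space from the sum rules}
\label{sec:space}

In this section we prove (I). The Jacobi identity yields the points of
$Y$ and its measure. The key relation for the mass matrix is the
positivity formula~\eqref{eq:gram}, which for $\mathrm{SU}(2)$ is the
SR for $W^+W^+$ scattering between arbitrary levels.

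We will twice use an elementary fact familiar from the theory of
symmetrizable operators~\cite{Lax}. For numbers $x_j\ge0$,
\begin{equation}\label{eq:lax}
 x_j^2\le x_{j-1}x_{j+1}\ \text{ and }\ x_j\le\text{const}\cdot r^j
 \quad(j\ge1)\qquad\Longrightarrow\qquad x_1\le rx_0 .
\end{equation}
Indeed, if $x_1>0$, all $x_j$ are positive and the ratios
$x_{j+1}/x_j$ do not decrease.

\subsection{Wavefunctions from the Jacobi identity}

We extend the SRs complex linearly and write $(A,B)=\ip A{\bar B}$.
Setting $C=\bar A$ and $D=\bar B$ in~\eqref{eq:sr1} gives
\begin{equation}\label{eq:comm}
 \|[A,\bar B]\|^2=([A,\bar A],[B,\bar B])\qquad\text{if }[A,B]=0.
\end{equation}
The only invariant cubic tensors of $\g$ are $f^{abc}$ and, for
$\mathfrak{su}(N)$ with $N\ge3$, $d^{abc}$. Appendix~\ref{app:d} shows
that~\eqref{eq:comm} excludes the second. Hence
$[af,bg]=[a,b]\otimes fg$, where $f_lf_m=\sum_nc_{lmn}f_n$ with
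totally symmetric $c_{lmn}$.

Let $z$ be a highest root vector with $\|[z,\bar z]\|=1$. For $A=zf$
and $B=zg$, equation~\eqref{eq:comm} becomes
$\|fg\|^2=\ip{f^2}{g^2}$. Polarization gives
\begin{equation}
 \ip{fg}{hk}+\ip{fk}{hg}=2\ip{fh}{gk},\qquad f,g,h,k\in\D.
\end{equation}
Each of the three pairings is thus the mean of the other two, so
$\ip{fg}{hk}$ is totally symmetric.

By (H3), multiplication by $f\in\D$ extends to a bounded operator
$C_f$ on $\F$. It is symmetric in $\mathcal H$, and~\eqref{eq:lax}
with $x_j=\|C_f^jg\|$ shows that it is bounded on $\mathcal H$ by its
norm on $\F$. By total symmetry the $C_f$ commute. Gelfand's theorem
identifies the norm closed algebra that they generate with $C_0(Y)$,
for a locally compact separable metric space $Y$. Let $\hat f$ be the
function corresponding to $C_f$. The $\hat f_n$ separate points and
have no common zero.

To find the measure, define
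$\int\phi\,\dd\mu_{f,g}=\ip f{\phi g}$ for $\phi\in C_0(Y)$. The
relation $C_hf=C_fh$ implies
\begin{equation}
 \hat h\hat k\,\mu_{f,g}=\hat f\hat g\,\mu_{h,k}.
\end{equation}
The measures $\hat f_n^{-2}\mu_{f_n,f_n}$ on the open sets
$\{\hat f_n\ne0\}$ therefore agree on overlaps. They define a Radon
measure $\mu$ with $\mu_{f,g}=\hat f\hat g\,\mu$. It has full support,
because $C_0(Y)$ acts faithfully. By (H2) the action is nondegenerate,
so $\mu_{f,g}(Y)=\ip fg$.

Thus $f\mapsto\hat f$ extends to an isometry
$\mathcal H\to L^2(\mu)$. Its adjoint maps $\phi\hat f$ to $\phi f$,
which has the same norm, so $\phi\hat f$ lies in the range. These
functions span a dense subspace, and the isometry is onto. We drop the
hats from now on. The product $fg$ has become the pointwise product,
which proves~\eqref{eq:kk}.

\subsection{The mass matrix from same-sign scattering}

The GB component of $N(af,bg)$ is $[a,b]\otimes t(f,g)$. Because
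of~\eqref{eq:sr0},
\begin{equation}\label{eq:gamma}
 \ip{t(f,g)}{Mh}=\gamma(f;g,h)
 \equiv\tfrac12\bigl[\E(fg,h)+\E(fh,g)-\E(f,gh)\bigr].
\end{equation}
Suppose that there is no scalar in $V_{2\theta}$. The vector
$z\otimes z$ generates this representation, and $[z,z]=0$, so
$N(zf,zg)=0$. Insert $(A,B,C,D)=(zh,zg,\bar zf,\bar zk)$
in~\eqref{eq:sr2} and put $n(f,g)=N(\bar zf,zg)$. Since
$\ip{[z,\bar z]}{[z,\bar z]}=-1$, we obtain
\begin{equation}\label{eq:gram}
 \bigl(n(f,g),n(h,k)\bigr)=\gamma(fh;g,k),\qquad f,g,h,k\in\D.
\end{equation}
In particular $\gamma(f^2;g,g)\ge0$. The special sign of doubly
charged scalars in such SRs is familiar from extended Higgs
sectors~\cite{GHW}.

The meaning of this inequality is seen most easily when $Y$ is finite.
If $f$ and $g$ are the indicator functions of two different points, it
says that $\E(f,g)\le0$. For $g=1$ it says that $\E(f,1)\ge0$. These
are the conditions $J\ge0$ and $\kappa\ge0$ in~\eqref{eq:bd}. For an
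infinite tower such test functions need not lie in $\D$, which need
not even be closed under products. Appendix~\ref{app:markov} shows
that~\eqref{eq:gram} and (H3) still imply the Markov
property~\eqref{eq:markov}.

The algebra $\A$ generated by $\D$ is dense both in $\F$ and in
$C_0(Y)$. For $f\in\A$ the functions
$f-\max(-\epsilon,\min(f,\epsilon))$ have compact support. They
converge to $f$ uniformly and in $\F$ as
$\epsilon\to0$~\cite[Theorem 1.4.2]{FOT}. Hence $(Y,\mu,\E)$ is a
Dirichlet space, which is one half of (I).

The assumption on the scalars cannot be omitted. Take an
$\mathrm{SU}(2)\times\mathrm{SU}(2)$ gauge theory with equal
couplings, and a real bidoublet that is a triplet under a further
global $\mathrm{SU}(2)$. Choose a vacuum invariant under the diagonal
of the three groups. Then $Y$ has two points, and $M^2$ is
proportional to the matrix of spin products
$\langle\vec J_i\cdot\vec J_j\rangle
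=\frac14\left(\begin{smallmatrix}3&1\\1&3\end{smallmatrix}\right)$.
Its positive off-diagonal entry violates~\eqref{eq:markov}.

The Markov property constrains the couplings. It makes $e^{-tM^2}$
positivity preserving. If the tower is not a direct sum of two
decoupled towers, the Perron-Frobenius
theorem~\cite[Theorem XIII.43]{RS} shows that the lightest level is
nondegenerate, with $f_0>0$ almost everywhere. The whole matrix
$(c_{0mn})$ is then positive definite.

\subsection{A BRST invariant theory for every Dirichlet space}
\label{sec:brst}

Now let KK-data of a Dirichlet space be given. We realize $\g$ by
anti-hermitian matrices in its smallest nontrivial representation $R$.
We give $\operatorname{End}R$ the real scalar product proportional to
$\operatorname{Re}\operatorname{tr}UV^\dagger$ that extends the one of
$\g$. The scalar fields, including the GBs, take values in
\begin{equation}
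 (\g\otimes\Omega)\oplus L^2(J;\operatorname{End}R)
 \oplus L^2(\kappa;\operatorname{End}R).
\end{equation}
The three summands are the internal components of the gauge field,
link fields as in deconstruction~\cite{decon}, and Higgs fields. For
bounded $A\in\g\otimes\F$ define
\begin{equation}
\begin{aligned}
 \nabla A&=\bigl(\dd A,\ A(y)-A(y'),\ A\bigr),\\
 T_A(\omega,U,V)&=\bigl([A,\omega],\ A(y)U-UA(y'),\ AV\bigr).
\end{aligned}
\end{equation}
The operators $T_A$ are bounded and antisymmetric. Direct substitution
gives
\begin{equation}\label{eq:cocycle}
 [T_A,T_B]=T_{[A,B]},\qquad
 T_A\nabla B-T_B\nabla A=\nabla[A,B],\qquad
 \|\nabla A\|^2=\E(A).
\end{equation}
The first two relations are nilpotency conditions of the form found
in~\cite{OS}. Together with the usual transformations of $A_\mu$ and
the ghost $c$, the rule $\delta_{\rm BRST}\Phi=\nabla c-T_c\Phi$ is
therefore a nilpotent symmetry of
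\begin{equation}\label{eq:lag}
 \mathscr L=-\tfrac14\ip{F_{\mu\nu}}{F^{\mu\nu}}
 +\tfrac12\ip{D_\mu\Phi}{D^\mu\Phi},\qquad
 D_\mu\Phi=\partial_\mu\Phi+T_{A_\mu}\Phi-\nabla A_\mu .
\end{equation}

We check the SRs directly. Equation~\eqref{eq:sr1} is the integrated
Jacobi identity of $\g$. Antisymmetry and~\eqref{eq:cocycle} give
\begin{equation}
 2\ip{T_A\nabla B}{\nabla C}
 =\E([A,B],C)+\E([C,A],B)-\E([B,C],A)=2\tau(A;B,C).
\end{equation}
This proves~\eqref{eq:sr0}. It also shows that $N(A,B)=T_A\nabla B$,
if the GBs are identified with the range of $\nabla$ and $S(A,B)$ is
defined as the orthogonal component. This component is symmetric
by~\eqref{eq:cocycle}. Equation~\eqref{eq:sr2} is a matrix element of
$[T_A,T_C]=T_{[A,C]}$.

Conditions (H1) and (H2) and the bound on $S$ are immediate. For
bounded $u\in\F$, formula~\eqref{eq:bd} gives
\begin{equation}\label{eq:mult}
\begin{aligned}
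 \E(f_nu)&=\E(f_nu^2,f_n)+\int f_n^2\,\dd\Gamma(u,u)
 +\iint f_n(y)f_n(y')(\delta u)^2\,\dd J\\
 &\le\|f_n\|_\infty^2\bigl(m_n^2\|u\|^2+\E(u)\bigr),
\end{aligned}
\end{equation}
which completes (H3).

Finally, all terms in $N(af,bg)$ are proportional to $[a,b]$, except
for the hermitian matrices
\begin{equation}\label{eq:herm}
 \sigma(a,b)\,\delta f\,\delta g\quad\text{and}\quad\sigma(a,b)\,fg,
 \qquad\sigma(a,b)=\tfrac12(ab+ba),
\end{equation}
in the link and Higgs components. For $\g\ne\mathfrak e_8$, the
representation $R$ contains only singlets and doublets of the
$\mathfrak{su}(2)$ of the highest root. Then $\sigma(z,z)=z^2=0$, and
no scalar in $V_{2\theta}$ couples. The case $\mathfrak e_8$ is
treated in appendix~\ref{app:e8}. This proves (I).

\section{Sum rules without singlet scalars}
\label{sec:local}

We now prove (II). One SR measures the nonlocal part of the mass
matrix, and only singlet scalars can compensate for it.

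\subsection{Locality}

Put $A=B=af$ and $C=D=bf$ in~\eqref{eq:sr2} and use
$t(f,f)=\frac12M(f^2)$. Summing over orthonormal bases of $\g$ gives
\begin{equation}\label{eq:singlet}
 \Bigl\|\sum_aS(af,af)\Bigr\|^2-\sum_{a,b}\|S(af,bf)\|^2
 =\tfrac14f^{abc}f^{abc}\,\Delta(f),
\end{equation}
where $\Delta(f)=4\E(f^3,f)-3\E(f^2)$. For a mass eigenstate,
$\Delta(f_n)=\sum_k(4m_n^2-3m_k^2)c_{nnk}^2$ is the combination known
from elastic scattering~\cite{Csaki,Abe}. In a Dirichlet space the
gradient terms of $\Delta$ cancel by the chain rule. Since
$4(s^3-t^3)(s-t)-3(s^2-t^2)^2=(s-t)^4$, the rest is
\begin{equation}\label{eq:defect}
 \Delta(f)=\iint(\delta f)^4\,\dd J+\int f^4\,\dd\kappa\ \ge0 .
\end{equation}

The first term of~\eqref{eq:singlet} involves only singlets. If there
are none, the two sides have opposite signs and both vanish. The $f_n$
separate points and have no common zero, so
\begin{equation}\label{eq:loc}
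 J=\kappa=0,\qquad S(af,bf)=0\quad(f\in\D).
\end{equation}
Conversely, for $J=\kappa=0$ the construction of
subsection~\ref{sec:brst} gives~\eqref{eq:sym}, which contains only
adjoint scalars.

A mixed BC from a positive boundary mass is a contribution to
$\kappa$. The finding of~\cite{Csaki,OS} that it requires a Higgs
boson is thus a special case of~\eqref{eq:singlet}
and~\eqref{eq:defect}: every nonzero $J$ or $\kappa$ requires a
singlet, whatever other scalars are present.

\subsection{Uniqueness of the scalar couplings}

Let $S$ and $S'$ solve~\eqref{eq:sr2} and~\eqref{eq:loc} with the same
vector boson data. Consider
\begin{equation}
 W(A,B,C,D)=\ip{S(A,B)}{S(C,D)}-\ip{S'(A,B)}{S'(C,D)}.
\end{equation}
It is symmetric under $A\leftrightarrow B$ and $C\leftrightarrow D$,
and by~\eqref{eq:sr2} under $A\leftrightarrow C$. Hence it is totally
symmetric. Polarizing~\eqref{eq:loc} gives $S(af,bg)=-S(bf,ag)$, and
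likewise for $S'$. For fixed wavefunctions, $W(af,bg,ch,dk)$ is
therefore antisymmetric in $a,b$, and by total symmetry in any two
group indices.

A compact simple Lie algebra has no nonzero invariant 4-form, because
its invariant forms are generated in odd degrees $\ge3$. Thus $W=0$,
and $S$ and $S'$ differ by an isometry of their spans. This completes
(II).

As a check, take the orbifold $T^2/Z_2$ of radius $R$ with
4-dimensional gauge coupling $g$. The nonconstant wavefunctions are
$f_{\vec n}=\sqrt2\,g\cos(\vec n\cdot\vec y/R)$. The transverse part
of $f_{\vec n}\,\dd f_{\vec m}$ has components with KK-momenta
$\vec k_\pm=\vec n\pm\vec m$. Up to the signs of the scalar fields,
\eqref{eq:sym} gives
\begin{equation}
 g_{HWW}=\sqrt2\,gf^{abc}\,\frac{n_2m_1-n_1m_2}{R^2m_{\vec k_\pm}} .
\end{equation}
This is the coupling computed in~\cite{OS} from the 6-dimensional
lagrangian. We now see that it is the only possible one without
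singlet or $V_{2\theta}$ scalars.

\section{Classification of Higgsless towers}
\label{sec:tree}

By (II), a tower has $S=0$ exactly if its space is strongly local and
$f\,\dd g\in\dd\F$ for all $f,g\in\D$. The subspace $\dd\F$ is closed,
since the spectrum is discrete. It is then invariant under
multiplication by $\A$, hence by $C_0(Y)$ and by all bounded Borel
functions. The Higgsless condition is therefore
\begin{equation}\label{eq:exact}
 \dd\F=\Omega ,
\end{equation}
which says that every internal component of the gauge field is a GB.
We show that trees satisfy it and that nothing else does.

\subsection{Gauge theories on real trees}
\label{sec:treedef}

A real tree $\T$ is a complete separable metric space in which any two
points are joined by a unique arc, and this arc is isometric to an
interval. We choose a root $o$. The skeleton $\bigcup_x[o,x)$ carries
a length measure $\ell$. Let $w>0$ be a weight on the skeleton, with
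$1/w$ integrable on $[o,x]$ for every skeleton point $x$. Let $H^1$ be
the space of functions
\begin{equation}\label{eq:h1}
 h(x)=h(o)+\int_{[o,x]}h'\,\dd\ell\qquad\text{with}\qquad
 \E(h)=\int w\,h'^2\,\dd\ell<\infty,
\end{equation}
with squared norm $h(o)^2+\E(h)$. Either $h(o)$ is free, or the
Dirichlet condition $h(o)=0$ is imposed. Forms of this kind are
studied in~\cite{trees}.

Let $\mu$ be a $\sigma$-finite measure on $\T$. We call these data
\emph{admissible} if the integrals defining $h(x)$ converge
$\mu$-almost everywhere, the map $H^1\to L^2(\mu)$ is compact and
injective with dense range, and the eigenfunctions of $\E$ are
bounded. The lagrangian~\eqref{eq:lag} is then that of 5-dimensional
Yang-Mills theory,
\begin{equation}
 \mathscr L=-\frac14\int_\T\dd\mu\,F^a_{\mu\nu}F^{a\mu\nu}
 +\frac12\int_\T w\,\dd\ell\;F^a_{\mu5}F^{a\mu}{}_5 .
\end{equation}
Warp factors and brane kinetic terms are contained in $w$ and $\mu$.

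If $|h|\le r$ holds $\mu$-almost everywhere, it holds on the skeleton,
by injectivity applied to $(|h|-r)_+$. Subsection~\ref{sec:brst}
therefore applies with $\Omega=L^2(w\ell)$, $\dd h=h'$ and
$J=\kappa=0$. Condition~\eqref{eq:exact} holds by the definition of
$H^1$. Every admissible tree, and every finite direct sum of them,
thus gives a tower with $S=0$.

For example, every compact real tree with $w=1$, a free root and a
finite measure of full support is admissible. This follows from
$|h(x)-h(x')|^2\le\E(h)\operatorname{dist}(x,x')$ and the theorems of
Arzel\`a-Ascoli and Stone-Weierstrass. On the continuum random tree,
the number of eigenvalues below $\lambda$ is almost surely asymptotic
to a constant times $\lambda^{2/3}$~\cite{CH}. There are consequently
Higgsless towers with $m_n\propto n^{3/4}$ at large $n$, in contrast
to $m_n\propto n$ on a regular interval.

\subsection{Cutting the internal space}

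Now assume strong locality and~\eqref{eq:exact}. By the Leibniz rule,
$\ker M$ is a finite dimensional algebra of continuous functions. It
is spanned by the indicator functions of disjoint compact open sets,
and $\E$ splits into a direct sum over these sets and the complement
of their union. A summand with only a massless level is a single
point, which is a tree. Two cases remain, and in each we choose a
height function $u\in\F$.
\begin{itemize}
\item[(a)] If $\ker M=0$, take a bounded integrable $q>0$ and put
$u=M^{-2}q$. Since $M^{-2}$ is symmetric, injective and positivity
preserving, $u>0$ almost everywhere.
\item[(b)] If $\ker M$ consists of the constants, let $u$ be an
eigenfunction for the lowest positive eigenvalue $\lambda$ of $M^2$.
\end{itemize}
For $s>0$ let $P_s$ be multiplication by $1_{\{u\le s\}}$ on $\Omega$,
and put
\begin{equation}
 \F^s=\{h\in\F:\dd h=P_s\dd h\},\qquad
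 \F_s=\{v\in\F:v=0\text{ q.e.\ on }\{u\le s\}\}.
\end{equation}
These closed subspaces are $\E$-orthogonal by~\eqref{eq:level}. Since
$\F_s\cap\ker M=0$, the form $\E$ defines an equivalent norm on
$\F_s$. We claim that
\begin{equation}\label{eq:split}
 \F=\F^s\oplus\F_s .
\end{equation}

Let $v\in\F$ be bounded with $P_s\dd v=0$, and put $p=v\,(s-u)_+$.
Then $\dd p=-v1_{\{u<s\}}\dd u$ and
$\dd(vp)=-v^21_{\{u<s\}}\dd u$, so that $\E(p)=-\E(vp,u)$. This means
\begin{equation}
 \E(p)=\begin{cases}
 -\int q\,v^2(s-u)_+\,\dd\mu&\text{in case (a)},\\[1mm]
 \lambda\|p\|^2-\lambda s\int v^2(s-u)_+\,\dd\mu&\text{in case (b)}.
 \end{cases}
\end{equation}
In case (a) it follows that $p=0$. In case (b) we first shift $v$ by a
constant so that $p$ has mean zero, as in the proof of Courant's nodal
theorem. Then $\E(p)\ge\lambda\|p\|^2$, and again $p=0$. Thus $v$
vanishes q.e.\ on $\{u<s\}$, up to a constant in case (b). For
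unbounded $v$ the same follows from $\arctan v$.

Given $h\in\F$, condition~\eqref{eq:exact} provides $v_\epsilon$ with
$\dd v_\epsilon=(1-P_{s+\epsilon})\dd h$. By what we have just shown,
we can take $v_\epsilon\in\F_s$. As $\epsilon\downarrow0$ these
converge to some $v\in\F_s$ with $\dd v=(1-P_s)\dd h$. This
proves~\eqref{eq:split}.

We write $r_sh=h-v$. It is the unique element of $\F^s$ that equals
$h$ q.e.\ on $\{u\le s\}$, and $\dd r_sh=P_s\dd h$. By uniqueness,
$r_s$ commutes with truncation. Hence it does not increase the
supremum norm, and uniqueness also shows that it is multiplicative on
bounded functions.

Next we divide $\{u>s\}$ into cells. The space $\F_s$ is dense in
$L^2(\{u>s\})$, since it contains $f\min((u-s)_+,1)$ for bounded
$f\in\F$. The form $(\E,\F_s)$ defines an operator $L_s$ with discrete
spectrum. For bounded $h\in\F^s$ and bounded $v\in\F_s$ we have
$v\,\dd h=0$, and so $\dd(hv)=h\,\dd v$. Multiplication by $h$ is
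therefore bounded and $\E$-symmetric on $\F_s$, and preserves the
finite dimensional eigenspaces of $L_s$.

Choose a joint eigenbasis $v_i$ of $L_s$ and all these multiplication
operators. Collect the sets $\{v_i\ne0\}$ into one cell whenever the
eigenvalues of all $h$ agree. Up to null sets, we obtain a countable
partition of $\{u>s\}$ into cells $U$ of positive measure, such that:
\begin{itemize}
\item Every $h\in\F^s$ is constant almost everywhere on each cell, and
$\F^s$ distinguishes different cells. Unbounded $h$ are included by
truncation.
\item Multiplication by $1_U$ preserves $\F_s$ and is $\E$-symmetric,
since it is diagonal in the basis $v_i$.
\end{itemize}

This lets us reduce case (b) to case (a). Take $0<s<\max u$ and a cell
$U$. The functional $h\mapsto r_sh|_U$ is unital, multiplicative and
bounded in the supremum norm on $\F\cap C(Y)$. It is therefore
evaluation at a point $o\in Y$. It is also continuous on $\F$, so $o$
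has positive capacity, and
\begin{equation}
 \F=\mathbb R1\oplus\{h\in\F:h(o)=0\}.
\end{equation}
The second summand defines a strongly local Dirichlet space on
$Y\setminus\{o\}$~\cite[Theorem 4.4.3]{FOT}. It has discrete spectrum,
has no zero mode and satisfies~\eqref{eq:exact}. Our treatment of case
(a) uses only these properties. Once its tree is known, we recover
$\F$ by freeing the value at the root and placing the mass
$\mu(\{o\})$ there.

\subsection{Reconstruction of the tree}

We are left with case (a). Let $\pi$ be the finite measure $q\mu$, so
that $\E(h,u)=\int h\,\dd\pi$. If $\dd h=1_{\{u=s\}}\dd h$ for some
$s\ge0$, then~\eqref{eq:level} gives
$\int|h|\,\dd\pi=\E(|h|,u)=0$. By~\eqref{eq:exact}, no nonzero 1-form
is supported on a level set. Hence $P_s$ is strongly continuous in
$s$, with $P_0=0$. We put $r_0=0$ and regard $Y$ as the only cell at
level $0$.

The points of the skeleton will be the pairs $x=(s,U)$, where $U$ is a
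cell at level $s$. The spaces $\F^s$ increase with $s$. Each cell
therefore lies in exactly one cell at every lower level, which we call
its ancestor. For two points $(s,U)$ and $(s',U')$, the levels at which
their ancestors agree form an interval $[0,s_0]$. The endpoint is
included, because $\bigcup_{t<s_0}\F^t$ is dense in $\F^{s_0}$ for
$s_0>0$. Thus $s+s'-2s_0$ is a tree metric.

Let $\T$ be the completion, with root $o=(0,Y)$. It is separable,
since the points at rational levels are dense. We define
\begin{equation}
 w(s,U)=\pi(U),\qquad
 \int\eta\,\dd\ell=\int_0^\infty\dd s\sum_U\eta(s,U).
\end{equation}
The weight is positive and does not increase away from the root, and
$\int w\,\dd\ell=\int u\,\dd\pi<\infty$.

After discarding one null set, the cells at rational levels are
exactly nested. The cells that contain $y\in Y$ converge, as
$s\uparrow u(y)$, to a point $\iota(y)\in\T$. The map $\iota$ is
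measurable. For $x=(s,U)$, the set of $y$ with $x\in[o,\iota(y))$ is
$U$, up to a null set.

It remains to identify $\F$ with $H^1$. For $x=(s,U)$ let $\T_x$
consist of $x$ and its descendants in the skeleton, and put
$b_x=(u-s)1_U\in\F$. For every $h\in\F$,
\begin{equation}\label{eq:bx}
\begin{aligned}
 \E(h,b_x)&=\E\bigl(1_U(h-r_sh),(u-s)_+\bigr)\\
 &=\E\bigl(1_U(h-r_sh),u\bigr)=\int_U(h-r_sh)\,\dd\pi .
\end{aligned}
\end{equation}
Here we have used~\eqref{eq:split}, the symmetry of $1_U$ and
$\min(u,s)\in\F^s$. For $x'=(s',U')$ with $s'\ge s$ we have
$r_sb_{x'}=0$, and so
\begin{equation}
 \E(b_{x'},b_x)=\int_{U\cap U'}(u-s')\,\dd\pi
 =\int_{\T_x\cap\T_{x'}}w\,\dd\ell .
\end{equation}
Any two sets $\T_x$ are nested or disjoint, and they generate the
Borel sets of the skeleton. Their indicator functions thus span a
dense subspace of $L^2(w\ell)$. Therefore $1_{\T_x}\mapsto b_x$
extends to an isometry $I:L^2(w\ell)\to(\F,\E)$. It is given by
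\begin{equation}\label{eq:I}
 (I\eta)(y)=\int_{[o,\iota(y)]}\eta\,\dd\ell .
\end{equation}
Indeed, this holds for $\eta=1_{\T_x}$, and both sides are continuous
maps into $L^1(\pi)$. For the right side, continuity and absolute
convergence follow from
$\int\dd\pi(y)\int_{[o,\iota(y)]}|\eta|\,\dd\ell
=\int|\eta|\,w\,\dd\ell$.

To see that $I$ is onto, let $h$ be $\E$-orthogonal to all $b_x$.
By~\eqref{eq:bx}, $h-r_sh$ has zero $\pi$-mean on each cell. It is
thus orthogonal to $\F^s$ in $L^2(\pi)$, for every $s$. Given
$\epsilon>0$, the increments
$h_j=r_{(j+1)\epsilon}h-r_{j\epsilon}h$ sum to $h$. They are mutually
orthogonal both for $\E$ and in $L^2(\pi)$. Let
$Z:\Omega\to L^2(\pi)$ be the compact operator $\dd f\mapsto f$. Then
\begin{equation}
 \|h\|^2_{L^2(\pi)}=\sum_j\|h_j\|^2_{L^2(\pi)}
 \le\sup_{s\ge0}\|Z(P_{s+\epsilon}-P_s)\|^2\;\E(h).
\end{equation}
The supremum tends to zero with $\epsilon$. For an operator of finite
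rank this holds because the spectral measures of $P_s$ are finite and
have no atoms, and it extends to $Z$ by norm approximation. Hence
$h=0$.

By~\eqref{eq:I}, composition with $\iota$ maps $H^1$, with a Dirichlet
root, isometrically onto $(\F,\E)$. Give $\T$ the image of $\mu$ under
$\iota$. Since $\F$ is dense in $L^2(\mu)$, composition with $\iota$ is
also a unitary map of the $L^2$ spaces, and it preserves products. The
tree is therefore admissible and has the given masses and couplings.
This proves (III).

\section{Summary and outlook}

Under (H1)--(H3), we have found all vector boson masses and couplings
that obey the WIs without scalars in $V_{2\theta}$. They are the
KK-data of Dirichlet spaces. The three terms of the Beurling-Deny
formula correspond to compactification, deconstruction and the Higgs
mechanism, and the SRs allow no fourth source of mass in this class.
Without singlet scalars only the first term survives, and the
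couplings of scalars to vector boson pairs are those of Yang-Mills
theory. Without any scalars the theory lives on trees, so a Higgsless
tower has just one extra dimension, which may branch and may be
fractal.

The SRs used here do not determine the masses or the potential of the
scalars, and we have not addressed partial wave unitarity. Our
assumptions exclude unbounded wavefunctions, such as those of soft
wall models. They also exclude vector bosons in several
representations, as in orbifold GUTs or at nonzero hypercharge
coupling. Since~\eqref{eq:gram} rests on the absence of doubly charged
states, towers whose electric charges are $0$ and $\pm1$ are a natural
next case.

\appendix
\section{Absence of $d^{abc}$ couplings}
\label{app:d}

For $\g=\mathfrak{su}(N)$ the general invariant bracket is
\begin{equation}
 [af,bg]=[a,b]\otimes fg
 +\mathrm i\bigl(ab+ba-\tfrac2N\operatorname{tr}ab\bigr)\otimes\{f,g\},
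\end{equation}
with real products $fg=gf$ and $\{f,g\}=-\{g,f\}$. Take
$A=E_{12}\otimes f$ and $B=E_{1j}\otimes g$, where the $E_{ij}$ are
matrix units. Then $[A,B]=0$. For $j=2$ and $j=3$,
equation~\eqref{eq:comm} reads
\begin{equation}
\begin{aligned}
 2\|fg\|^2+(2-\tfrac4N)\|\{f,g\}\|^2&=2\ip{f^2}{g^2},\\
 \|fg\|^2+\|\{f,g\}\|^2&=\ip{f^2}{g^2}.
\end{aligned}
\end{equation}
It follows that $\{f,g\}=0$.

\section{Markov property of the mass matrix}
\label{app:markov}

We first extend~\eqref{eq:gram} from $\D$ to the algebra $\A$. Each
$h\in\A$ acts on $\F$ as a bounded multiplier, whose norm we call
$|h|_*$. As noted in section~\ref{sec:space}, \eqref{eq:lax} gives
$\|h\|_\infty\le|h|_*$. Adjoin a formal unit, $\A^+=\A\oplus\mathbb
R\mathbf1$, and set
\begin{equation}
 \E(\mathbf1,\cdot)=0,\qquad
 n(\mathbf1,g)=[\bar z,z]\otimes Mg,\qquad n(f,\mathbf1)=0 .
\end{equation}
By~\eqref{eq:gamma}, equation~\eqref{eq:gram} remains true if some of
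its arguments are $\mathbf1$. Its right side is defined for all
arguments in $\A^+$, and is $\F$-continuous in each one separately.
The equation therefore survives any extension of $n$ by continuity in
one argument, if the limits are taken one at a time.

For $g\in\D$ the map $f\mapsto n(f,g)$ is $\F$-bounded. For the scalar
component this is (H3). For the GB component it follows from (H3) and
\begin{equation}
 2\gamma(f;g,h)=\E(fg,h)+\ip{f\,M^2g}h-\E(f,gh),
\end{equation}
since $\|h\|_\F\le\text{const}\cdot\|Mh\|$ on the massive levels. We
thus extend $n$ to $\A^+\times\D$.

For finitely many $k_i\in\A^+$ and $g_i\in\D$, and for $h\in\A$, put
$x_j=\|\sum_in(h^jk_i,g_i)\|$. Equation~\eqref{eq:gram} and the
Cauchy-Schwarz inequality give $x_j^2\le x_{j-1}x_{j+1}$. The bound
just proved gives $x_j\le\text{const}\cdot|h|_*^j$. By~\eqref{eq:lax},
\begin{equation}\label{eq:left}
 \Bigl\|\sum_in(hk_i,g_i)\Bigr\|\le|h|_*\Bigl\|\sum_in(k_i,g_i)\Bigr\|.
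\end{equation}
In particular $\|n(h,g)\|^2\le|h|_*^2\,\E(g)$. We can therefore extend
$n$ in its second argument as well. Both~\eqref{eq:gram}
and~\eqref{eq:left} then hold on $\A^+$.

The rest follows the bimodule method of~\cite{CS}. Let $\mathcal N$ be
the closed real span of the $n(f,g)$. The operators
$\lambda_hn(f,g)=n(hf,g)$ are symmetric on $\mathcal N$, with norm at
most $|h|_*$. Inserting the definition of $\gamma$ gives
\begin{equation}
 \E(fg,hk)-\gamma(k;fg,h)-\gamma(g;f,hk)+\gamma(gk;f,h)=\gamma(fh;g,k).
\end{equation}
This says that $\Theta n(f,g)=n(\mathbf1,fg)-n(g,f)$ defines an
isometry of $\mathcal N$, and clearly $\Theta^2=1$. The operator
$\rho_h=\Theta\lambda_h\Theta$ is symmetric with norm at most $|h|_*$.
It acts as
\begin{equation}
 \rho_hn(f,g)=n(f,gh)-n(fg,h),
\end{equation}
so it commutes with every $\lambda_k$. Thus
$\partial g=n(\mathbf1,g)$ obeys
$\partial(gh)=\lambda_g\partial h+\rho_h\partial g$ and
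$\|\partial g\|^2=\E(g)$.

For a polynomial $\varphi$ with $\varphi(0)=0$, let
$\tilde\varphi(s,t)=(\varphi(s)-\varphi(t))/(s-t)$. Induction on the
degree gives
$\partial\varphi(g)=\tilde\varphi(\lambda_g,\rho_g)\,\partial g$. By
the spectral theorem,
\begin{equation}
 \E(\varphi(g))\le\max_{|s|\le|g|_*}|\varphi'(s)|^2\;\E(g),
 \qquad g\in\A .
\end{equation}
Any $\varphi$ as in~\eqref{eq:markov} is a uniform limit on
$[-|g|_*,|g|_*]$ of polynomials with $\varphi_j(0)=0$ and
$|\varphi_j'|\le1$. Then $\varphi_j(g)\to\varphi(g)$ in $L^2(\mu)$ by
dominated convergence. A closed form is lower semicontinuous in $L^2$,
so~\eqref{eq:markov} holds on $\A$. Approximating $g\in\F$ by elements
of $\D$ and using lower semicontinuity again proves it on $\F$.

\section{Scalar couplings for $E_8$}
\label{app:e8}

The terms~\eqref{eq:herm} are orthogonal to the GBs and to all other
terms of $N$. They enter~\eqref{eq:sr2} through the tensor
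$Q^{ab,cd}=\ip{\sigma(a,b)}{\sigma(c,d)}$, multiplied by an integral
that is totally symmetric in the wavefunctions. Only the combination
\begin{equation}\label{eq:Q}
 Q^{ab,cd}-Q^{cb,ad}=\tfrac14f^{ace}f^{bde}
\end{equation}
occurs, and its value follows from the cyclicity of the trace. By the
Jacobi identity, \eqref{eq:Q} is also solved by
\begin{equation}
 12\,Q'^{\,ab,cd}=|\theta|^2\bigl(\delta^{ab}\delta^{cd}
 +\delta^{ac}\delta^{bd}+\delta^{ad}\delta^{bc}\bigr)
 +f^{ace}f^{bde}+f^{ade}f^{bce}.
\end{equation}
On symmetric tensors, $Q'$ equals $\frac16(|\theta|^2-\mathcal C)$
plus a positive multiple of the singlet projector, where
$\mathcal C=-\sum_e\operatorname{ad}e\otimes\operatorname{ad}e$. The
largest eigenvalue of $\mathcal C$ is $|\theta|^2$, attained on
$V_{2\theta}$. Thus $Q'\ge0$, and $Q'$ vanishes on $V_{2\theta}$.
Replacing $\sigma(a,b)$ by $\sqrt{Q'}\,(a\otimes b)$
in~\eqref{eq:herm} gives a solution of~\eqref{eq:sr} with the same
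vector boson data and no scalar in $V_{2\theta}$.

\end{document}
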